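\documentclass[aps,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact Test of $R$-Term by Land\'e Interval Rule\\
in Curved Space of Two Coupled Rotors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleinert has argued that the Land\'e interval rule forbids a curvature term
$cR$ in the Schr\"odinger equation. His argument treats the Russell-Saunders
Hamiltonian at weak coupling as a free motion on $S^2\times S^2$. We analyze
this model at finite coupling and reach a different conclusion. The
Laplace-Beltrami operator differs from the Russell-Saunders operator by a
potential, which we find in closed form together with $R$. At weak coupling
the leading violation of the rule is proportional to $c-3/32$ rather than to
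$c$. Apart from finitely many strong resonant couplings, which we do not
treat, the rule holds exactly if and only if $c=5/48$ and the coupling solves
an explicit cubic equation. In particular it fails for $c=0$. If the spin is
carried by a top instead of a rotor, the rule holds for every $c$.
\end{abstract}

\maketitle

\section{Introduction}

Covariance does not fix the Hamilton operator of a free particle in a curved
space. Since the work of DeWitt \cite{DW} one considers the family
\begin{equation}
\hat H_c=-\tfrac12\Delta+cR ,
\label{Hc}
\end{equation}
with the Laplace-Beltrami operator $\Delta$ and the scalar curvature $R$. We
set $\hbar=1$, absorb all masses into the metric, and count $R$ positive on a
sphere. Various quantization procedures have given $c=1/6$, $1/8$ or $1/12$,
while the nonholonomic mapping principle of Ref.~\cite{PI} gives $c=0$. A
measurement of $c$ needs a system in which $R$ varies. Mostafazadeh \cite{Mo}
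considered scattering on a curved surface for this purpose.

Kleinert \cite{Kl} proposed to use atomic fine structure. He starts from the
Russell-Saunders operator
\begin{equation}
\hat H=\frac a2\,\hat{\bf L}^2+\frac b2\,\hat{\bf S}^2
+\gamma\,\hat{\bf L}\cdot\hat{\bf S},
\qquad a=\frac1{I_L}>0,\quad b=\frac1{I_S}>0,\quad\gamma=\frac1{I_{LS}},
\label{H}
\end{equation}
and regards ${\bf L}$ and ${\bf S}$ as the angular momenta of two unit vectors.
This defines a curved metric on $S^2\times S^2$. For the levels $E_J$ of a term
$(L,S)$ we write
\begin{equation}
\lambda_J=(E_J-E_{J-1})/J .
\end{equation}
The {\em Land\'e interval rule\/} says that $\lambda_J$ is independent of $J$.
We allow its value to depend on the term. The operator (\ref{H}) obeys the rule,
with $\lambda_J=\gamma$. Kleinert identifies $\hat H$ with $-\Delta/2$, computes
$R$ for small $\gamma$, and finds for four low terms that the expectation value
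of $R$ spoils the rule. He takes this as evidence for $c=0$.

In this note we determine for which $c$ and $\gamma$ the operator (\ref{Hc}) of
this metric obeys the rule. It turns out that $\hat H$ is not $-\Delta/2$,
because the Riemannian volume is not the volume of the two round spheres. The
difference is of the same order as the effect of $R$ (Theorem 1). It moves the
value favored at weak coupling from $0$ to $3/32$ (Theorem 2). Our main result,
Theorem 3, needs no expansion in $\gamma$ or $c$. It states that for
$\gamma\ne0$ the rule holds precisely when
\begin{equation}
c=\frac5{48}\qquad\text{and}\qquad
(a+b)\Big(8-\frac{11\gamma^2}{ab}\Big)+2\gamma\Big(2+\frac{\gamma^2}{ab}\Big)=0 .
\label{main}
\end{equation}
The theorem covers the whole range $\gamma^2<ab$ in which the metric is
positive, except for finitely many values $\gamma\ge\min(a,b)$.

Several of the ideas we use are known. An operator quadratic in the generators
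of a group is often equivalent to a Laplacian only up to a potential, as is
familiar from quasi-exactly solvable models \cite{MPRST}. A nonzero curvature
term preserves the solvability of a different model in Ref.~\cite{Ba}. For
$0<\gamma<\min(a,b)$, the metric below is the Cheeger-M\"uter deformation of a
product metric \cite{Ch}. The description of high levels by averages over great
circles goes back to Weinstein and Guillemin \cite{WG}. We know of no earlier
source for the values $3/32$ and $5/48$ or for the classification (\ref{main}).

\section{Exact Curved-Space Form of Hamilton Operator}

Let $\bx,\by$ be unit vectors with angular momenta ${\bf L},{\bf S}$. The metric
is defined by
\begin{equation}
g^{ik}p_ip_k=a\,{\bf L}^2+b\,{\bf S}^2+2\gamma\,{\bf L}\cdot{\bf S}.
\label{metric}
\end{equation}
Let $\beta$ be the angle between $\bx$ and $\by$. We abbreviate
\begin{gather}
z=\cos\beta,\quad s=\sin\beta,\quad A=a-\gamma,\quad B=b-\gamma,\quad\mu=A+B,
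\nonumber\\
\kappa=\frac{\gamma^2}{ab},\quad D=ab-\gamma^2z^2,\quad D_1=ab-\gamma^2,\quad
u=\frac{ab}{D}=\frac1{1-\kappa z^2}.
\end{gather}
We assume $0<\kappa<1$ throughout. This implies $\mu>0$.

\begin{theorem}
The scalar curvature of (\ref{metric}) is
\begin{equation}
R=2\gamma-\frac{\mu\kappa}{2(1-\kappa)}
+\Big[2\gamma(1-\kappa)-\frac\mu2(8-5\kappa)\Big]u+6\mu(1-\kappa)u^2 .
\label{R}
\end{equation}
The operator $\hat H_c$ is unitarily equivalent to the operator
\begin{equation}
u^{1/4}\hat H_c\,u^{-1/4}=\hat H+U+cR,\qquad
U=\frac\mu8\big[1+(4-3\kappa)u-5(1-\kappa)u^2\big],
\label{U}
\end{equation}
in the Hilbert space of the round measure $d\Omega\,d\Omega'$.
\end{theorem}

We begin with the volume. For $0<\beta<\pi$ put ${\bf n}=\bx\times\by/s$,
${\bf e}={\bf n}\times\bx$ and ${\bf e}'={\bf n}\times\by$. The momentum
components $({\bf L}\cdot{\bf n},{\bf S}\cdot{\bf n})$ and
$({\bf L}\cdot{\bf e},{\bf S}\cdot{\bf e}')$ are orthonormal for the round
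product metric. In terms of them, (\ref{metric}) consists of the two blocks
\begin{equation}
\begin{pmatrix}a&\gamma\\ \gamma&b\end{pmatrix},\qquad
\begin{pmatrix}a&\gamma z\\ \gamma z&b\end{pmatrix}.
\label{blocks}
\end{equation}
Thus the metric is positive exactly for $\kappa<1$. Its volume element is
$(D_1D)^{-1/2}d\Omega\,d\Omega'$, a constant multiple of
$h^2d\Omega\,d\Omega'$ with $h=u^{1/4}$.

Both $\hat H$ and $-\Delta/2$ belong to the energy density
$\frac12g^{ik}\partial_i\bar\psi\,\partial_k\psi$. For $\hat H$ it is integrated
with the round measure, in which $\hat{\bf L}$ and $\hat{\bf S}$ are Hermitian.
For $-\Delta/2$ it is integrated with the Riemannian measure. Hence
\begin{equation}
-\tfrac12\Delta\psi=\hat H\psi-h^{-1}g^{ik}\partial_ih\,\partial_k\psi
=h^{-1}\big[\hat H(h\psi)-\psi\,\hat Hh\big].
\end{equation}
On functions of $z$ one has $\hat{\bf S}=-\hat{\bf L}$, so that $\hat H$ acts as
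$-\frac\mu2\partial_z(1-z^2)\partial_z$. This gives
\begin{equation}
U=-h^{-1}\hat Hh
=\frac\mu4\Big[\kappa(1-3z^2)u+\frac52\kappa^2z^2(1-z^2)u^2\Big],
\end{equation}
which becomes (\ref{U}) on substituting $\kappa z^2=1-1/u$.

To find $R$, let $\bx$ and $\by$ move in a fixed plane, with polar angles
$-A\beta/\mu$ and $B\beta/\mu$. By (\ref{blocks}), this curve has the momenta
${\bf S}=-{\bf L}={\bf n}/\mu$. It is therefore orthogonal to the orbits of the
joint rotations, and its squared speed is $1/\mu$. A joint rotation with angular
velocity $\boldsymbol\omega$ produces the velocities $(\omega_n,\omega_n)$ and
$(\boldsymbol\omega\cdot{\bf e},\boldsymbol\omega\cdot{\bf e}')$ in the two
blocks. Rotating the curve, we obtain the metric on $(0,\pi)\times SO(3)$ as
\begin{equation}
\frac{d\beta^2}\mu+q\,\omega_n^2+\omega_\parallel^TQ\,\omega_\parallel,\qquad
q=\frac\mu{D_1},\quad
Q=\frac{b\,{\bf e}{\bf e}^T+a\,{\bf e}'{\bf e}'^T
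-\gamma z({\bf e}{\bf e}'^T+{\bf e}'{\bf e}^T)}D .
\end{equation}
Here $\omega_n$ and $\omega_\parallel$ are the body-fixed rotation forms normal
and parallel to the plane, and $Q$ is a $2\times2$ matrix with
\begin{equation}
\det Q=\frac{s^2}D,\qquad
\tr Q-q=\frac{\gamma s^2(2D_1-\gamma\mu)}{DD_1}.
\end{equation}

A metric $dr^2+g_r$ has the scalar curvature
$R_{\rm orb}-2\partial_r\tr k-(\tr k)^2-\tr k^2$, where $R_{\rm orb}$ is that of
$g_r$ and $k=\frac12g_r^{-1}\partial_rg_r$. Let a dot denote $d/d\beta$, and put
$w=\sqrt{\det Q}$. Since $q$ is constant, the formula reads
\begin{equation}
R=R_{\rm orb}-2\mu\,\frac{\ddot w}w+\frac\mu2\det(Q^{-1}\dot Q).
\label{Rsum}
\end{equation}

Each orbit is the configuration space of an asymmetric top. For principal
moments $q_1,q_2,q$, its scalar curvature is
$[4q_1q_2-(q_1+q_2-q)^2]/(2q_1q_2q)$ \cite{Mi}. With $\gamma^2s^2=D-D_1$ we get
\begin{equation}
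R_{\rm orb}=\frac{2D_1}\mu
-\frac{(2D_1-\gamma\mu)^2}{2\mu}\Big(\frac1{D_1}-\frac1D\Big).
\label{R1}
\end{equation}
From $w=s/\sqrt D$ we obtain $\dot w=zD_1/D^{3/2}$ and
\begin{equation}
\ddot w/w=-D_1(3ab-2D)/D^2 .
\end{equation}
Finally, the basis dual to ${\bf e},{\bf e}'$ is $\by/s,-\bx/s$, and along the
curve $\dot\bx=-A{\bf e}/\mu$, $\dot\by=B{\bf e}'/\mu$. Hence
\begin{equation}
Q^{-1}=\gamma+\frac{A\,\by\by^T+B\,\bx\bx^T}{s^2},\qquad
\frac{dQ^{-1}}{d\beta}=-\frac2{\mu s^3}
\big[zA^2\by\by^T+zB^2\bx\bx^T+AB(\bx\by^T+\by\bx^T)\big].
\end{equation}
The last matrix has the determinant $-4A^2B^2/(\mu^2s^2)$. As
$AB=D_1-\gamma\mu$, it follows that
\begin{equation}
\det(Q^{-1}\dot Q)=-\frac{4(D_1-\gamma\mu)^2}{\mu^2D}.
\label{R3}
\end{equation}
Inserting (\ref{R1})--(\ref{R3}) into (\ref{Rsum}) yields
\begin{equation}
R=2\gamma-\frac{\mu\gamma^2}{2D_1}
+\frac{2\gamma D_1-\frac32\mu\gamma^2-4\mu D_1}D+\frac{6\mu abD_1}{D^2}.
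\end{equation}
This is (\ref{R}). It extends to $\beta=0,\pi$ by continuity, and Theorem 1 is
proved.

For small $\gamma$, Eq.~(\ref{R}) reduces to
\begin{equation}
R=2(a+b)+4(I_L+I_S)\gamma^2\cos2\beta+O(\gamma^3).
\end{equation}
This reproduces the computer-algebra result of Ref.~\cite{Kl} after two
adjustments. The denominator $I_{LS}$ printed there must be read as $I_{LS}^2$,
as the dimensions require. Also, the metric written there has $2/I_{LS}$ in
place of our $\gamma$. The substantial difference from Ref.~\cite{Kl} is the
potential $U$.

All deviations from the interval rule come from the total potential
\begin{equation}
V=U+cR=\alpha_0+\alpha_1u+\alpha_2u^2=\sum_{n\ge0}v_nz^{2n},\qquad
v_n=\kappa^n[\alpha_1+(n+1)\alpha_2]\quad(n\ge1),
\label{V}
\end{equation}
where $\alpha_0$ is an irrelevant constant and
\begin{equation}
\alpha_1=\frac\mu8(4-3\kappa)
+c\Big[2\gamma(1-\kappa)-\frac\mu2(8-5\kappa)\Big],\qquad
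\alpha_2=\frac\mu8(1-\kappa)(48c-5).
\label{alpha}
\end{equation}

\section{Effect on Levels at Weak Coupling}

An even function of $z$ conserves $J$, $J_3$, and the parities $(-1)^L$ and
$(-1)^S$. We call a joint eigenspace of these four quantities a {\em sector\/}.
In a sector, $\hat H$ has one state for each allowed pair $(L,S)$, with the
energy
\begin{equation}
E^0_J=\tfrac12\big[AL(L+1)+BS(S+1)+\gamma X_J\big],\qquad X_J=J(J+1).
\label{E0}
\end{equation}
Call a term {\em isolated\/} if no other term with the same two parities has the
same value of $aL(L+1)+bS(S+1)$. The term $L=S=1$ is always isolated. All terms
are isolated if $a/b$ is irrational.

\begin{theorem}
Fix $a$, $b$ and an isolated term with $L,S\ge1$, and let $c$ range over a
bounded set. Then, uniformly in $c$ as $\gamma\to0$,
\begin{equation}
\lambda_J=\gamma+16\Big(c-\frac3{32}\Big)\frac{I_L+I_S}{I_{LS}^2}\,
\frac{2J^2-2L(L+1)-2S(S+1)+1}{(2L-1)(2L+3)(2S-1)(2S+3)}+O(\gamma^3).
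\label{weak}
\end{equation}
If $L,S\ge2$, there is moreover a constant $C>0$ such that
$\max_J\lambda_J-\min_J\lambda_J\ge C\gamma^4$ for all these $c$ and all
sufficiently small $\gamma$.
\end{theorem}

Let $W$ be the eigenvalue of $\hat{\bf L}\cdot\hat{\bf S}$. In every term,
$2|\gamma W|\le\sqrt\kappa\,[aL(L+1)+bS(S+1)]$. For small $\gamma$, the levels
(\ref{E0}) of an isolated term therefore keep a fixed distance from all other
levels of their sectors. Since $V-v_0=O(\kappa)$, ordinary perturbation theory
gives
\begin{equation}
E_J=E_J^0+v_0+v_1\langle z^2\rangle_J+v_2\langle z^4\rangle_J
+O(\nu^2+\kappa^3),\qquad \nu=|v_1|+|v_2|=O(\kappa).
\label{pert}
\end{equation}
By (\ref{V}) and (\ref{alpha}),
\begin{equation}
v_1=\kappa\big[(a+b)(8c-\tfrac34)+O(\gamma)\big],\qquad
v_2=\kappa^2\big[(a+b)(14c-\tfrac{11}8)+O(\gamma)\big].
\label{v12}
\end{equation}
At fixed $L$, the tensor $x_ix_k-\frac13\delta_{ik}$ has the matrix elements of
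\[
-\frac{\hat L_i\hat L_k+\hat L_k\hat L_i-\frac23\delta_{ik}\hat{\bf L}^2}
{(2L-1)(2L+3)},
\]
and likewise for $\by$. Contracting the two tensors, we find
\begin{equation}
\langle z^2\rangle_J=\frac13+
\frac{4W^2+2W-\frac43L(L+1)S(S+1)}{(2L-1)(2L+3)(2S-1)(2S+3)}.
\label{z2}
\end{equation}
Now $W_J-W_{J-1}=J$ and $W_J+W_{J-1}=J^2-L(L+1)-S(S+1)$, and (\ref{weak})
follows.

For the second statement, note that $\max\lambda_J-\min\lambda_J$ is a norm on
the sequences $(E_J)$ modulo the span of $1$ and $W_J$. For $L,S\ge2$, the
Legendre polynomials $P_2(z)$ and $P_4(z)$, projected onto the term, are scalar
products of nonzero tensor operators of rank 2 and 4. The operators $1$ and
$\hat{\bf L}\cdot\hat{\bf S}$ are such products of rank 0 and 1. Products of
different rank are orthogonal under the trace. Thus $1$, $W_J$,
$\langle z^2\rangle_J$ and $\langle z^4\rangle_J$ are linearly independent, and
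the norm of (\ref{pert}) is at least $C_1\nu-O(\nu^2+\kappa^3)$ with $C_1>0$.
The functions $8c-\frac34$ and $14c-\frac{11}8$ have no common zero. Hence
$\nu\ge C_2\kappa^2$ with $C_2>0$, which completes the proof.

The power $\gamma^4$ is optimal, since a suitable choice $c=3/32+O(\gamma)$
makes $v_1$ vanish. Table~\ref{tab} evaluates (\ref{weak}) for a $^3P$ term.
Among the four proposed values $0$, $1/12$, $1/8$ and $1/6$, the largest
violation belongs to $c=0$.

\section{Fine Structure of High Terms}

At finite coupling the potential is not small. We turn instead to the terms
$L=S=\ell$ with large $\ell$ and bounded $J$, where the distance to the other
levels of the sector is large. In this section $V=\sum v_nz^{2n}$ may be any real
even power series with a radius of convergence $\rho>1$.

Fix an integer $j\ge2$, put $\vartheta=A/\mu$, and assume the nonresonance
condition
\begin{equation}
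\sigma\vartheta\notin\mathbb Z\qquad\text{for all integers }1\le\sigma\le j/2 .
\label{nr}
\end{equation}
Label the states with even $L+S$ by $L=\ell+m+\sigma$ and $S=\ell+m-\sigma$. In
the sector of $(\ell,\ell,J)$, the sum $m+\sigma$ is even, $m\ge-\ell$, and
$|2\sigma|\le J$. By (\ref{E0}), the energy of the state $(m,\sigma)$ relative to
$(0,0)$ is
\begin{equation}
\epsilon(m,\sigma)=\frac\mu2
\big[(m+\eta\sigma)(2\ell+1+m+\eta\sigma)+(1-\eta^2)\sigma^2\big],\qquad
\eta=2\vartheta-1 .
\label{eps}
\end{equation}
It does not depend on $J$.

Let $J\le j$. We have $m+\eta\sigma=(m-\sigma)+2\sigma\vartheta$ with even
$m-\sigma$. By (\ref{nr}), this is bounded away from zero for
$(m,\sigma)\ne(0,0)$. Hence there is a $\delta>0$ with
$|\epsilon|\ge\delta\ell$ for all these states and all large $\ell$. The sector
then contains exactly one eigenvalue of $\hat H+V$ within the distance
$\max|V|$ of $E^0_J$. This is the level $E_J$ of the term $(\ell,\ell)$, into
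which $E_J^0$ develops when $V$ is switched on.

\begin{lemma}
Assume (\ref{nr}). Let $E[X_0,\dots,X_j]$ be the divided difference of the
levels $E_0,\dots,E_j$ of the term $(\ell,\ell)$ at the nodes $X_J=J(J+1)$. Then
\begin{equation}
\lim_{\ell\to\infty}(4\ell^2)^jE[X_0,\dots,X_j]=\frac{\Phi^{(j)}(0)}{j!},\qquad
\Phi(\tau)=\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{d\phi\,d\psi}{4\pi^2}\,
V\big((1-\tau)\cos\phi+\tau\cos\psi\big).
\label{lim}
\end{equation}
\end{lemma}

The divided difference is only of order $\ell^{-2j}$. This is far smaller than
the simple bound $O(1/\ell)$ on the second order of perturbation theory. We
overcome this by continuing the perturbation series analytically in $J(J+1)$.
The proof has three steps.

{\em Reduction to finite sums.}
Replace $V$ by its partial sum $V_\ell$ over $n\le\sqrt\ell$. By the minimax
principle, this changes $E_J$ by less than any power of $1/\ell$.

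We use the following standard facts \cite{Ka}. Suppose that a simple eigenvalue
is at least a distance $\Gamma$ from the rest of the spectrum, and that the
perturbation has a norm at most $M<\Gamma/2$. Then the Rayleigh-Schr\"odinger
series converges, and its $p$th term is bounded by $(\Gamma/2)(2M/\Gamma)^p$.
This term is a universal linear combination of products of matrix elements
\begin{equation}
\langle0|V_\ell\,G^{k_1}V_\ell\cdots G^{k_r}V_\ell|0\rangle .
\label{chain}
\end{equation}
Each product contains altogether $p$ factors $V_\ell$ and $p-1$ factors of the
reduced resolvent $G$. In our case $G$ is diagonal, with the entry $0$ at the
origin and $-1/\epsilon(m,\sigma)$ elsewhere.

We take $\Gamma=\delta\ell$ and keep the orders $p\le K=2j+1$. The error is
$O(\ell^{-2j-1})$.

{\em Continuation in $J(J+1)$.}
The operator $z=\bx\cdot\by$ changes both $L$ and $S$ by $\pm1$. Its matrix is
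real and symmetric, and is given by Racah's formula for a scalar product
(Ref.~\cite{Ed}, Eq.~(7.1.6) and Table 5). If the standard coupled states are
multiplied by $(-1)^{(L+S)/2}$, it reads
\begin{equation}
\langle L+1,S+1|z|L,S\rangle=\frac12\sqrt{\frac{F(L+S+2)}{d_{L+1}d_{S+1}}},\qquad
\langle L+1,S-1|z|L,S\rangle=\frac12\sqrt{\frac{F(L-S+1)}{d_{L+1}d_S}},
\label{z}
\end{equation}
where
\[
d_k=4k^2-1,\qquad F(N)=[X-N(N-1)]\,[X-N(N+1)],\qquad X=X_J .
\]
The first element is a step $m\to m+1$, and the second a step
$\sigma\to\sigma+1$. Thus (\ref{chain}) is a sum over closed walks on the lattice
of points $(m,\sigma)$. All walks that occur stay in the box
$|m|,|\sigma|\le2K\sqrt\ell$.

For large $\ell$ and complex $\tau$ with $|\tau|\le1/2$, we define a matrix
$Z_\ell(\tau)$ on the whole box by putting $X=4\ell^2\tau$ in (\ref{z}), with two
conventions:
\begin{itemize}
\item For steps in $m$ we take the branch of the root that is positive at
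$\tau=0$. It is holomorphic, because the zeros of $F(L+S+2)$ tend to $\tau=1$.
\item For steps between $\sigma$ and $\sigma+1$ we replace $\sqrt{F(2\sigma+1)}$
by the first linear factor of $F(2\sigma+1)$ on the way up, and by the second on
the way down.
\end{itemize}
We define $G$ on the box by (\ref{eps}) where $m+\sigma$ is even and
$|2\sigma|\le j$, and set it equal to zero at the origin and at all remaining
sites. Let $e_\ell(\tau)$ be the sum of the orders $1,\dots,K$, formed with this
$G$ and with $V_\ell(Z_\ell(\tau))$. It is holomorphic in $\tau$.

At the points $\tau_J=X_J/(4\ell^2)$ with $J\le j$, this function gives the true
sums. Indeed, a closed walk passes from $\sigma$ to $\sigma+1$ as often as it
passes back. The second convention therefore does not alter the weight of a walk
inside the physical strip $|2\sigma|\le J$. A walk that leaves the strip acquires
a factor $F(N)$ with $|N|=J$ or $|N|=J+1$, and this factor vanishes. Hence
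\begin{equation}
E_J=E_J^0+e_\ell(\tau_J)+O(\ell^{-2j-1}),\qquad J=0,\dots,j .
\label{interp}
\end{equation}

{\em The limit.}
Uniformly in the box and in $\tau$, the entries of $Z_\ell$ tend to $(1-\tau)/2$
for steps in $m$, and to $\tau/2$ for steps in $\sigma$. Taking row and column
sums gives $\|Z_\ell(\tau)\|\le|1-\tau|+|\tau|+o(1)$.

Choose $0<\tau_*<1/2$ with $1+3\tau_*<\rho$. On the disk $|\tau|\le\tau_*$, the
matrices $V_\ell(Z_\ell)$ are uniformly bounded, so the $p$th order is
$O(\ell^{1-p})$. Only the first order survives. Each element
$\langle0|Z_\ell^{2n}|0\rangle$ tends to the corresponding element for constant
hopping on $\mathbb Z^2$, which is the mean of
$[(1-\tau)\cos\phi+\tau\cos\psi]^{2n}$. The sum over $n$ is dominated by
$\sum|v_n|(1+3\tau_*)^{2n}$. Thus $e_\ell\to\Phi$ uniformly on the disk, and
\begin{equation}
e_\ell[\tau_0,\dots,\tau_j]=\frac1{2\pi i}\oint_{|\tau|=\tau_*}
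\frac{e_\ell(\tau)\,d\tau}{(\tau-\tau_0)\cdots(\tau-\tau_j)}
\longrightarrow\frac{\Phi^{(j)}(0)}{j!}.
\end{equation}
The energies $E_J^0$ are affine in $X_J$ and drop out of the divided difference.
The remainder in (\ref{interp}) contributes $O(1/\ell)$ to the left side of
(\ref{lim}). This proves the lemma.

\section{Interval Rule at Finite Coupling}

We need the lemma for $j=2$ and $j=3$, where (\ref{nr}) becomes
\begin{equation}
\vartheta=\frac{a-\gamma}{a+b-2\gamma}\notin\mathbb Z .
\label{nr3}
\end{equation}
This holds for all $\gamma<\min(a,b)$, since then $0<\vartheta<1$. It holds for
all $\gamma$ if $a=b$. If $a\ne b$, the function $\vartheta$ is strictly
monotonic and bounded on $\gamma^2<ab$, so that only finitely many couplings are
excluded.

\begin{theorem}
Let $0<\gamma^2<ab$, assume (\ref{nr3}), and let $c$ be any real number. The
following statements on $\hat H_c$ are equivalent.
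\begin{enumerate}
\item[(i)] One has $\lambda_1=\lambda_2=\lambda_3$ in the term $(\ell,\ell)$ for
infinitely many $\ell$.
\item[(ii)] The potential $U+cR$ is constant, so that $\lambda_J=\gamma$ for all
$J$ in all terms.
\item[(iii)] The parameters satisfy (\ref{main}).
\end{enumerate}
Whether or not they hold, the limits
\begin{equation}
T_2=\lim_{\ell\to\infty}\ell^4(\lambda_2-\lambda_1),\qquad
T_3=\lim_{\ell\to\infty}\ell^6(3\lambda_3-8\lambda_2+5\lambda_1)
\end{equation}
exist. For given $a$, $b$ and $\gamma$ they determine $c$ uniquely.
\end{theorem}

Since $X_J-X_{J-1}=2J$, we have
\[
\lambda_2-\lambda_1=12\,E[0,2,6],\qquad
3\lambda_3-8\lambda_2+5\lambda_1=720\,E[0,2,6,12].
\]
The lemma gives $T_2=\frac38\Phi''(0)$ and $T_3=\frac{15}8\Phi'''(0)$. If a bar
denotes the mean over $\phi$, then
\begin{equation}
\Phi''(0)=\overline{V''(\cos\phi)\,(\cos^2\phi+\tfrac12)},\qquad
\Phi'''(0)=-\overline{V'''(\cos\phi)\,(\cos^3\phi+\tfrac32\cos\phi)} .
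\end{equation}
The moments $\chi_n=\overline{\cos^{2n}\phi}>0$ satisfy
$(2n-1)\chi_{n-1}=2n\chi_n$. Inserting the series (\ref{V}), we obtain
\begin{equation}
T_2=\frac34\sum_{n\ge1}w_n[\alpha_1+(n+1)\alpha_2],\qquad
T_3=-\frac{15}2\sum_{n\ge1}w_nr_n[\alpha_1+(n+1)\alpha_2],
\label{T}
\end{equation}
with
\begin{equation}
w_n=n(3n-1)\chi_n\kappa^n>0,\qquad r_n=\frac{n-1}{3n-1}\,(5n-1).
\end{equation}
Up to the factor $-45/8$, the determinant of the linear map
$(\alpha_1,\alpha_2)\mapsto(T_2,T_3)$ is
\begin{equation}
\sum_kw_k\sum_n(n+1)w_nr_n-\sum_k(k+1)w_k\sum_nw_nr_n
=\sum_{k<n}w_kw_n(n-k)(r_n-r_k).
\end{equation}
This is positive, because $r_n$ increases strictly with $n$. Hence $T_2$ and
$T_3$ determine $\alpha_1$ and $\alpha_2$. By (\ref{alpha}), $\alpha_2$
determines $c$.

If (i) holds, then $T_2=T_3=0$. Thus $\alpha_1=\alpha_2=0$, which is (ii).
Clearly (ii) implies (i). Since $u$ is not constant, (ii) is equivalent to
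$\alpha_1=\alpha_2=0$. The equation $\alpha_2=0$ means $c=5/48$, and for this
value
\begin{equation}
96\,\alpha_1=\mu(8-11\kappa)+20\gamma(1-\kappa)
=(a+b)(8-11\kappa)+2\gamma(2+\kappa).
\end{equation}
So (ii) is equivalent to (iii), and Theorem 3 is proved.

The case (\ref{main}) occurs for all moments of inertia. With
$\xi=\gamma/\sqrt{ab}$ and $t=(a+b)/(2\sqrt{ab})\ge1$, the cubic equation is
\begin{equation}
\xi^3-11t\,\xi^2+2\xi+8t=0 .
\end{equation}
Its left side has the values $-3-3t$, $8t$ and $3-3t$ at $\xi=-1,0,1$. There is
thus exactly one root in $(-1,0)$, and for $a\ne b$ exactly one more in $(0,1)$.
For $a=b$ the only admissible solution is
\begin{equation}
\gamma=(5-\sqrt{33})\,a .
\end{equation}
At these couplings $R$ is not constant, by (\ref{R}), and $c$ is not zero. Yet
every Land\'e interval has exactly its Russell-Saunders value.

The argument gives two further results. First, one may add $cR$ to $\hat H$
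rather than to $-\Delta/2$, keeping the round measure. This is the problem whose
first-order shifts are tabulated in Ref.~\cite{Kl}. Equations (\ref{T}) apply to
it with $\alpha_2=6c\mu(1-\kappa)$. Hence {\em under (\ref{nr3}), the operator
$\hat H+cR$ violates the interval rule for every $c\ne0$.\/} This extends
Kleinert's calculation to finite $\gamma$ and $c$. However, this $c$ is not the
coefficient in the covariant operator (\ref{Hc}).

Second, the rigidity is not confined to potentials of the form (\ref{V}).
{\em Let $\vartheta$ be irrational, and let $V$ be any real even power series
with a radius of convergence $\rho>1$. Suppose that for each $j$ the operator
$\hat H+V$ has $\lambda_1=\dots=\lambda_j$ in infinitely many terms
$(\ell,\ell)$. Then $V$ is constant.\/}

To see this, note that the lemma now applies for every $j\ge2$ and gives
$\Phi^{(j)}(0)=0$. The function $\Phi$ is holomorphic in the ellipse
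$|\tau|+|1-\tau|<\rho$, so it is affine. As $\Phi(\tau)=\Phi(1-\tau)$, it is
constant. For $0\le\tau\le1$, the number $\Phi(\tau)$ is the mean of
$V(\bx\cdot\by)$ over two great circles whose normals have the scalar product
$1-2\tau$. If $V=\sum_kf_kP_k$, the addition theorem therefore gives
\[
\Phi(\tau)=\sum_kf_kP_k(0)^2P_k(1-2\tau).
\]
Only even $k$ occur, and for these $P_k(0)\ne0$. Hence $f_k=0$ for all $k>0$.

\section{Consequences for Atomic Spectra}

The values $3/32$ and $5/48$ are properties of the two-rotor space, and should
not be read as measured values of $c$. The same operator (\ref{H}) also arises
from another configuration space, on which the interval rule says nothing about
$c$.

Let the spin be carried by a spherical top, as in Refs.~\cite{Top}. The
configuration space is then $S^2\times SU(2)$, and ${\bf S}$ generates left
multiplication on $SU(2)$. This admits half-integer spins as well. For
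$\gamma^2<ab$, Eq.~(\ref{metric}) again defines a Riemannian metric. The
transformations
\[
(\bx,g)\mapsto(g_1\bx,\;g_1gg_2^{-1}),\qquad g_1,g_2\in SU(2),
\]
act transitively. They preserve both the metric and the product of the round
measure with the Haar measure. Hence the Riemannian volume is a constant multiple
of this product measure, and $R$ is constant. It follows that
$\hat H_c=\hat H+\text{const}$. {\em On this space the interval rule holds exactly
for every $c$ and every admissible coupling.\/}

The observed validity of the rule can therefore not bound $c$ unless one has an
independent reason to prefer one configuration space. If one does adopt the two
rotors, the correct weak-coupling formula is (\ref{weak}). Even then, the $J$
dependence of (\ref{z2}) is that of the ordinary spin-spin interaction \cite{Pr},
which would have to be subtracted first. In neither description does the Land\'e
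rule single out $c=0$.

\begin{table}[h]
\caption{Leading violation of the interval rule in the term $L=S=1$ of the
two-rotor operator (\ref{Hc}). By Eq.~(\ref{weak}), the difference
$\lambda_2-\lambda_1$ equals $3(32c-3)/25$ in units of $(I_L+I_S)/I_{LS}^2$.}
\label{tab}
\begin{tabular}{c|ccccc}
$c$ & $0$ & $1/12$ & $3/32$ & $1/8$ & $1/6$\\
\hline
$\lambda_2-\lambda_1$ & $-9/25$ & $-1/25$ & $0$ & $3/25$ & $7/25$
\end{tabular}
\end{table}

\end{document}
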